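# Instability of Lumpy Black Holes on Cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study static vacuum black holes and black strings on $\mathbb R^{d-1}\times S^1$, $d\ge4$, with $SO(d-1)$ symmetry and no Kaluza-Klein bubbles. A *bulge* is a local maximum of the sphere radius along the horizon. We prove that a solution with $m$ bulges has an $m$-dimensional space of perturbations on which the canonical energy is negative definite. A connected horizon with more than one bulge is therefore unstable in the sense of Hollands and Wald, and nearby vacuum data have the same mass and larger entropy. The multiple copies of reflection symmetric black holes and non-uniform strings are also unstable, as is every reflection symmetric configuration of an even number of black holes. The results hold for all masses and involve no expansion. As part of the proof we show that the sphere radius increases along the gravitational field lines, and that the Harmark-Obers ansatz holds in a single chart.

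## 1 Introduction

The length of a Kaluza-Klein circle gives vacuum gravity a scale, and static black holes on the cylinder $\mathbb R^{d-1}\times S^1$ are far from unique. Harmark and Obers [1] proposed to describe them by the ansatz

$$ds^2=-f\,dt^2+R_T^2\Big[\frac{A}{f}dR^2+\frac{A}{K^{d-2}}dv^2+KR^2d\Omega_{d-2}^2\Big],\qquad f=1-\frac{R_0^{d-3}}{R^{d-3}},\tag{1.1}$$

where $A(R,v)$ is determined by $K(R,v)$. They asked how much "hair" such solutions carry and which of them entropy selects. Their answer, a preferred non-uniform branch at large mass, has not been found in later numerical work.

Much has since been learned about the space of solutions. The ansatz was derived locally by Wiseman [2] and in general $d$ in [3]. Non-uniform strings branch off at the Gregory-Laflamme point [4, 5], and localized black holes have been constructed perturbatively and numerically [6]. Each solution can be repeated $n$ times around the circle [7, 3]. Dias, Harmark, Myers and Obers [8] constructed small multi-black hole configurations. They also suggested that there are further non-uniform strings, and "lumpy" black holes with a peanut-shaped horizon.

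Less is known about stability. Small multi-black hole configurations are unstable by a Newtonian argument [8]. The branches with one period have been examined numerically [9, 10], and non-uniform strings have been treated in the large $d$ expansion [11]. Each of these methods needs a small parameter or a numerical solution. We know of no earlier instability theorem for general non-uniform solutions at finite mass and finite $d$.

The main claim of this paper is that **a stable connected horizon has at most one bulge**. It applies to every solution in the symmetry class, including ones not yet constructed. In particular, the lumpy black holes suggested in [8] are unstable if they exist.

The idea comes from scalar elliptic equations. There one obtains unstable directions from the derivative of a solution, and counts them by its nodal domains, as in the theorems of Sturm and Courant and the work of Casten and Holland and of Matano [12]. This cannot be copied directly in gravity. A translation is a gauge transformation, and cutting it off violates the Hamiltonian constraint. We slide the geometry along the curves on which the gradients of the lapse and of the sphere radius are parallel. We then restore the constraint by a two-dimensional conformal factor, in the spirit of Brill [13]. An exact identity shows that the sliding costs arbitrarily little energy, while the conformal factor lowers the energy by a definite amount.

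Section 2 gives the assumptions and results. Section 3 proves two inequalities and the global validity of (1.1). Section 4 derives the identity for the free energy, and Section 5 constructs the negative modes. Section 6 draws the consequences for stability and entropy, and Section 7 discusses what remains open. Two appendices contain the longer computations.

## 2 Conditions and results

### 2.1 Conditions on a solution

Put $p=d-2\ge2$. We consider vacuum metrics

$$ds^2=-N^2dt^2+g,\qquad g=q+\rho^2d\Omega_p^2,\tag{2.1}$$

where $q$ is a metric on a surface $\Sigma$, and $N,\rho$ are functions on $\Sigma$. We impose three conditions.

**(i)** $\Sigma$ is homeomorphic to $S^1\times[0,\infty)$, and $N,\rho>0$ in its interior. Either the boundary circle is a single horizon ($N=0$), in which case we set $k=1$, or it consists of $k$ horizon arcs alternating with $k$ axis arcs ($\rho=0$). The endpoints of the arcs are called *poles*.

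**(ii)** The metric is smooth on the axis. The horizons are regular bifurcate Killing horizons, with surface gravities $\kappa_i>0$.

**(iii)** Near infinity there are coordinates $(r,z)$, $z\sim z+L$, in which $q-dr^2-dz^2$, $N-1$ and $\rho/r-1$ are $O(r^{1-p})$. Each $r$-derivative gains a power of $r$. Derivatives containing $\partial_z$ decay faster than any power.

Condition (i) excludes bubbles. Condition (iii) is the usual fall-off, with massive Kaluza-Klein modes.

The Euclidean metric $X=N^2dt^2+g$ is Ricci-flat. It is smooth at the $i$-th horizon when $t$ has period $2\pi/\kappa_i$, and it is therefore analytic [14]. So $(q,N,\rho)$ extend analytically by reflection across each boundary arc, with $N$ odd across a horizon and $\rho$ odd across the axis. We call a tensor *even* if it extends smoothly and invariantly under these reflections.

A *bulge* is a strict local maximum of $\rho$ along a horizon. By analyticity their number $m$ is finite. Every spherical horizon has a bulge, and so does every string whose horizon radius is not constant.

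A *reflection* is an orientation reversing isometry of $(\Sigma,q)$ that preserves $N$ and $\rho$ and acts at infinity as $z\to2z_0-z$. The components of its fixed set are called *mirror lines*.

### 2.2 Canonical energy

A *perturbation* is a smooth, even, $SO(d-1)$-invariant variation $h$ of the spatial metric, with $\nabla^jh=O(r^{1-p-j})$ for $j\le2$. It preserves $L$ and keeps the horizons totally geodesic. It is a *vacuum perturbation* if $\delta\mathcal R(h)=0$, where $\mathcal R$ is the scalar curvature of $g$.

Let $M$ be the ADM mass, $S_i$ the horizon areas divided by $4G$, and $T_i=\kappa_i/2\pi$. Keeping $N$ and $T_i$ fixed, define

$$\mathcal F(g')=M(g')-\sum_iT_iS_i(g')-\frac1{16\pi G}\int N\,\mathcal R(g')\,dv_{g'} .\tag{2.2}$$

This is the Regge-Teitelboim functional [15]. It is stationary at $g$, which gives the first law $\delta M=\sum T_i\delta S_i$ for vacuum perturbations.

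Let $\mathcal E(h)$ be its Hessian. After one integration by parts, $\mathcal E$ is a bulk integral quadratic in $(h,\nabla h)$, plus a horizon integral quadratic in $h$. It is thus continuous in the norm

$$\|h\|^2=\int\big(|\nabla h|^2+r^{-2}|h|^2\big)\,dv_g,\tag{2.3}$$

where $r$ has been extended to a positive function. Along a curve of time-symmetric vacuum data,

$$\mathcal E=\delta^2M-\sum_iT_i\,\delta^2S_i .\tag{2.4}$$

This is the canonical energy of Hollands and Wald [16].

Let $I$ be the largest dimension of a space of vacuum perturbations on which $\mathcal E$ is negative definite. Let $I_0$ be the same number under the additional conditions $\delta S_i=0$ for all $i$, which imply $\delta M=0$. Then

$$I_0\ge I-k .\tag{2.5}$$

We call a solution **unstable** if $I_0\ge1$. This is the criterion of [16]. Its relation to exponential growth is established in [17] for asymptotically flat black holes. Our proofs do not use that relation.

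### 2.3 Results

**Theorem 1.** *In the interior of $\Sigma$,*
$$|\nabla\rho|<1,\qquad \nabla N\cdot\nabla\rho>0 .$$
*The metric takes the form (1.1) in one chart covering the interior of $\Sigma$, and $\partial_R(R^2K)>0$. On each axis arc $N$ is concave and has exactly one critical point, which we call a saddle.*

**Theorem 2.** *A solution with $m$ bulges has $I\ge m$.*

**Theorem 3.** *Suppose $m\ge1$, and choose $j\ge2$ mirror lines. Let $m'$ be either the number of bulges, or the number of saddles, that do not lie on the chosen lines. Then $I\ge j-1+m'$.*

**Corollary 4.**

- **(a)** *A connected horizon with $m$ bulges has $I_0\ge m-1$. It is unstable if $m\ge2$.*
- **(b)** *Take a reflection symmetric solution with connected horizon and $m\ge1$. Its $n$-fold copy has $I_0\ge 2n-2$ if it is a string, and $I_0\ge n-1$ if it is localized.*
- **(c)** *Every reflection symmetric configuration of an even number of black holes is unstable, whatever their sizes.*
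- **(d)** *If $m\ge2$ and all horizons have the same temperature, there are smooth vacuum data arbitrarily close to the solution with the same $M$ and $L$ and larger total entropy.*

## 3 The ansatz holds globally

### 3.1 Equations of motion

Define

$$\phi=\ln N,\qquad\psi=\ln\rho,\qquad W=N\rho^p=e^w,\qquad P=\frac{p(p-1)}{\rho^2}.$$

Operators without a subscript refer to $q$, and $\mathcal K$ is its Gauss curvature. On invariant functions $\Delta_X=\Delta+\nabla w\cdot\nabla$. The Einstein equations are

$$\Delta_X\phi=0,\qquad\Delta_X\psi=\frac{p-1}{\rho^2},\qquad\nabla^2w=\mathcal Kq-d\phi\otimes d\phi-p\,d\psi\otimes d\psi .\tag{3.1}$$

In particular $\Delta W=PW$.

The form $W*d\phi$ is closed, and its flux through the horizons is positive. By (iii), $W|\nabla\phi|$ then tends to a positive constant at infinity. Hence

$$F\equiv\nabla\phi\cdot\nabla\psi$$

is positive for large $r$. By parity, $F$ is smooth up to the boundary, including the poles.

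### 3.2 Two inequalities

**The bound on $|\nabla\rho|$**

Let $U=|\nabla\rho|^2$. It equals $1$ on the axis and tends to $1$ at infinity. We have $\Delta_X\rho=(p-1+U)/\rho$. The Hessian of $\rho$ on $X$ has eigenvalue $U/\rho$ in the $p$ sphere directions, and eigenvalue $\rho F$ in the $t$ direction. Bochner's formula gives

$$\tfrac12\Delta_XU-\nabla\psi\cdot\nabla U\ \ge\ \frac{(p-1)U(U-1)}{\rho^2}+\rho^2F^2 .\tag{3.2}$$

Horizon points are interior points of $X$, so the maximum principle gives $U\le1$. Since $F\not\equiv0$, we cannot have $U\equiv1$. The strong maximum principle then gives $U<1$ off the axis.

**The bound on $F$**

Let $u=\rho^{p+1}F$. Appendix A shows that $\Delta_Xu<0$ in each of the following cases:

- at a local minimum of $u$ with $u<0$, on or off the horizon;
- at an interior local minimum of $u$ with $u=0$ and $\nabla\phi\neq0$.

Both kinds of minimum are therefore impossible. Since $u$ vanishes on the axis and is positive for large $r$, we obtain $F\ge0$. It follows that

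$$\nabla w\cdot\nabla\phi\ge|\nabla\phi|^2,\qquad\nabla w\cdot\nabla\psi\ge p|\nabla\psi|^2 .\tag{3.3}$$

**No critical points**

Suppose $\nabla w=0$ at an interior point. By (3.3), $\nabla\phi=\nabla\psi=0$ there. Equations (3.1) then give $\nabla^2w=\frac12Pq$, so the point is a non-degenerate minimum of $w$. By (3.3), $\phi$ does not decrease along the gradient lines of $w$ that leave it. So $\phi$ has a local minimum, contradicting $\Delta_X\phi=0$.

Suppose next that $\nabla\phi=0$ at an interior point. The leading non-constant term of $\phi$ in normal coordinates is a harmonic polynomial of degree at least two. Its derivative along the non-zero vector $\nabla w$ changes sign, contradicting (3.3).

Thus $\nabla w$ and $\nabla\phi$ never vanish in the interior. The second case above now gives $F>0$ there.

On the axis, $\Delta_gN=0$ says that the second derivative of $N$ with respect to arc length is $-(p+1)NF\le0$. Since $N$ is analytic and vanishes at the poles, it has exactly one critical point on each axis arc.

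### 3.3 The coordinates

Following [1, 2, 3], put $R_T=L/2\pi$ and define $R$, $v$ and $K$ by

$$N^2=1-\frac{R_0^{d-3}}{R^{d-3}},\qquad dv=\frac{2\,W*d\phi}{(d-3)R_0^{d-3}R_T^{\,p}},\qquad\rho^2=R_T^2R^2K .$$

The constant $R_0$ is fixed by giving $v$ the period $2\pi$. Substitution in $q=[d\phi^2+(*d\phi)^2]/|\nabla\phi|^2$ gives (1.1).

The map $(N,v)$ is a local diffeomorphism from the interior of $\Sigma$ to $(0,1)\times S^1$. It sends each axis arc to a slit at constant $v$. Over the complement of the slits, which is connected, the map is proper, so the number of preimages is constant. This number is one near $N=1$. Because the map is open, it is injective on the whole interior.

The curves of constant $v$ are gradient lines of $N$, so $F>0$ gives $\partial_R\rho>0$. This proves Theorem 1. ∎

## 4 An exact formula for the free energy

### 4.1 An adapted frame

Let $Z=|\nabla W|$ and $e_1=\nabla W/Z$, and complete this to an oriented orthonormal frame $(e_1,e_2)$. The dual forms satisfy $*e^1=e^2$, $*e^2=-e^1$ and $dA=e^1\wedge e^2$. Subscripts $1,2$ denote frame components, so that $\phi_i=e_i(\phi)$.

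Define the one-form $\alpha$ by $\alpha_i=\operatorname{div}e_i$. Then

$$de^1=-\alpha_2\,dA,\qquad de^2=\alpha_1\,dA,\qquad\mathcal K\,dA=-d*\alpha .$$

The central function is

$$y=\phi_2=-p\,\psi_2 .\tag{4.1}$$

It vanishes exactly where $\nabla N$ and $\nabla\rho$ are parallel. By Section 3, $\phi_1$, $\psi_1$ and $w_1$ are positive in the interior.

The frame extends analytically across a horizon arc, where $W$ is odd, and across an axis arc, where $W^{1/p}$ is odd. Hence $y$, $\alpha$ and $e^2$ are analytic and even away from the poles. Near a pole with surface gravity $\kappa$, the functions $N/\kappa$ and $\rho$ are approximately Cartesian coordinates, and

$$|y|\simeq p\,(\rho^2+p^2N^2/\kappa^2)^{-1/2}\to\infty .$$

At infinity, $y$ and its derivatives decay faster than any power.

From $dW=Ze^1$, $\Delta W=PW$ and the $12$ component of (3.1) we find

$$\alpha=\frac{PW}{Z^2}dW-d\ln Z,\qquad\alpha_2=\frac{\phi_1-\psi_1}{w_1}\,y,\qquad d\alpha=\frac{2PW}{Z}(\psi_2-\alpha_2)\,dA .\tag{4.2}$$

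The equations $d\,d\phi=0$ and $d(W*d\phi)=0$, solved for $\alpha_2$ and $\alpha_1$, give

$$\alpha=-d\ln(W\phi_1)+\frac{*dy+y*\alpha}{\phi_1}.\tag{4.3}$$

By (4.2), $d\alpha$ is a smooth multiple of $y$ in the interior. The exterior derivative of (4.3) is therefore a linear elliptic equation for $y$, of the form

$$\Delta y=O(|y|+|\nabla y|).\tag{4.4}$$

### 4.2 The formula

Let $\tau$ be an even one-form with compact support away from the poles, with $\tau_2>-1$. Let $\omega$ be an even function that vanishes near the axis and decays like a perturbation. Consider

$$g'=e^{2\omega}\big[(e^1)^2+(e^2+\tau)^2\big]+\rho^2d\Omega_p^2 .\tag{4.5}$$

Define $\mathcal D\tau$ by $(\mathcal D\tau)\,dA=d\tau-\alpha\wedge\tau$, and put $E(x)=e^x-1-x$. Let $\Omega_p$ be the volume of the unit $p$-sphere, and $\mathcal H$ the union of the horizon curves, oriented along $e_2$. We claim that

$$\begin{aligned}\frac{16\pi G}{\Omega_p}\big[\mathcal F(g')-\mathcal F(g)\big]={}&\int_\Sigma\Big[\frac{p+1}{p}\,\frac{Wy^2|\tau|^2}{1+\tau_2}+2Z\omega\,\mathcal D\tau-PW(1+\tau_2)E(2\omega)\Big]dA\\&-2\int_{\mathcal H}E(\omega)\,Z\,(e^2+\tau).\end{aligned}\tag{4.6}$$

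**Derivation**

For any metric on $\Sigma$,

$$\mathcal R=2\mathcal K-2p\,\frac{\Delta\rho}{\rho}-p(p-1)|\nabla\psi|^2+P .\tag{4.7}$$

Put $\Theta=*dW=Ze^2$. Using $\mathcal K\,dA=-d*\alpha$ and $dW\wedge*\alpha=d\Theta-d\ln Z\wedge\Theta$, we obtain

$$\begin{aligned}W\mathcal R\,dA={}&d\big[2\Theta-2W*\alpha-2pW*d\psi\big]-2\,d\ln Z\wedge\Theta\\&+W\big(|\nabla w|^2-|\nabla\phi|^2-p|\nabla\psi|^2+P\big)dA .\end{aligned}\tag{4.8}$$

No field equation has been used. We apply (4.8) to $g'$, with the same functions $N$ and $\rho$, and subtract its value for $g$.

For $g'$ we have

$$Z'=e^{-\omega}Z,\qquad\Theta'=Z(e^2+\tau),\qquad dA'=e^{2\omega}(1+\tau_2)\,dA .$$

For any function $\xi$, the change in $|\nabla\xi|^2dA$ is

$$\Big[(\xi_1^2-\xi_2^2)\tau_2-2\xi_1\xi_2\tau_1+\frac{\xi_2^2|\tau|^2}{1+\tau_2}\Big]dA .$$

The terms outside the total derivative are of three kinds.

*Terms linear in $\tau$ and independent of $\omega$.* We have $Z_i=(\nabla^2W)_{1i}$ and $PW=\Delta W$. The coefficients of $\tau_1$ and $\tau_2$ are then multiples of the two components of the trace-free part of

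$$\nabla^2W-W\big(dw\otimes dw-d\phi\otimes d\phi-p\,d\psi\otimes d\psi\big).$$

They vanish by (3.1).

*Terms non-linear in $\tau$ and independent of $\omega$.* Since $w_2=0$, they add up to $-\frac{p+1}{p}Wy^2|\tau|^2(1+\tau_2)^{-1}dA$.

*Terms containing $\omega$.* These are $2\,d\omega\wedge\Theta'+PW(1+\tau_2)(e^{2\omega}-1)\,dA$. By (4.2),

$$d\Theta'=\big[PW(1+\tau_2)+Z\,\mathcal D\tau\big]dA .$$

So they equal $d(2\omega\Theta')+[PW(1+\tau_2)E(2\omega)-2Z\omega\,\mathcal D\tau]\,dA$.

It remains to evaluate the total derivatives. They contribute nothing on the axis. At infinity they give $\oint(2\omega\Theta-2W*d\omega)$, which is $16\pi G/\Omega_p$ times the change of ADM mass. On the horizons they give $-2\int_{\mathcal H}[(1+\omega)\Theta'-\Theta]$. Finally,

$$\frac{16\pi G}{\Omega_p}\sum_iT_iS_i(g')=2\int_{\mathcal H}e^\omega\Theta' .$$

Inserting these results in (2.2) gives (4.6).

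### 4.3 Sliding forms

We call $\tau$ a *sliding form* if it is even, has compact support away from the poles, and obeys

$$d\tau=\alpha\wedge\tau .\tag{4.9}$$

Put $h_\tau=e^2\otimes\tau+\tau\otimes e^2$ and $\mathcal S(\tau)=\int Wy^2|\tau|^2dA$. Expanding (4.6) to second order gives, for a sliding form,

$$\frac{8\pi G}{\Omega_p}\,\mathcal E(h_\tau+2\omega q)=\frac{p+1}{p}\,\mathcal S(\tau)-2\int_\Sigma PW\omega^2dA-\int_{\mathcal H}Z\omega^2e^2 .\tag{4.10}$$

The only positive term is small when $\tau$ is concentrated near the set $y=0$.

By (4.7), the linearized constraint is

$$(-\Delta+P)\,\omega=-\tfrac12\,\delta\mathcal R(h_\tau).\tag{4.11}$$

Appendix B computes the source. For a fixed test function $\chi$ supported in the interior,

$$\int\chi\,\delta\mathcal R(h_\tau)\,dA=-2(p+1)\int\chi\,\frac{\psi_1}{w_1}\,\tau\cdot\nabla y\;dA+O\Big(\int_{\operatorname{supp}\chi}|y||\tau|\,dA\Big).\tag{4.12}$$

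Thus the source involves $\nabla y$, and it survives when $\tau$ concentrates on $y=0$.

## 5 Finding negative modes

### 5.1 A criterion

**Lemma 5.** *Let $\chi_1,\dots,\chi_n$ be fixed test functions in the interior. Suppose that for each small $\epsilon$ there are sliding forms $\tau^{(1)},\dots,\tau^{(n)}$ with two properties as $\epsilon\to0$:*

1. *$\mathcal S(\tau^{(i)})\to0$;*
2. *the matrix $B_{ai}=\int\chi_a\,\delta\mathcal R(h_{\tau^{(i)}})\,dA$ has a uniformly bounded inverse.*

*Then $I\ge n$.*

*Proof.* Let $\tau=\sum x_i\tau^{(i)}$ with $x\in\mathbb R^n$. Appendix B constructs a solution $\omega$ of (4.11) that depends linearly on $x$. Pairing (4.11) with $\chi_a$ gives

$$|(Bx)_a|=2\Big|\int\omega\,(-\Delta+P)\chi_a\,dA\Big|\le C\Big(\int PW\omega^2dA\Big)^{1/2}.$$

Hence $\int PW\omega^2dA\ge c|x|^2$, with $c>0$ independent of $\epsilon$. On the other hand $\mathcal S(\tau)=o(1)|x|^2$. For a fixed small $\epsilon$, the right-hand side of (4.10) is therefore negative definite in $x$.

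The function $\omega$ need not be smooth on the axis. Appendix B gives smooth vacuum perturbations, linear in $x$, whose energies converge to the value (4.10). Negative definiteness is an open condition, so the lemma follows. ∎

**Bands**

Sliding forms are obtained as follows. Let $\xi$ be an even function without critical points on a band of level curves $\xi=c$, each of which is an arc with both ends on the boundary. Let $\eta(c)$ be a smooth weight supported inside the band. On each arc define

$$\beta=\exp\int\alpha,$$

with the integral starting at one end. Then

$$\tau=\beta\,\eta(\xi)\,d\xi\tag{5.1}$$

obeys (4.9), because $d\beta-\beta\alpha$ vanishes along the arcs. It is even at both ends, because $\xi$ and $\alpha$ are even.

We must control $\beta$ on long arcs. For large $r$, the function $W\phi_1$ is bounded above and below, and $\alpha$ is bounded. Fix a large $r_1$. Choose a compactly supported cutoff $\chi_0$ equal to $1$ for $r\le r_1$. Choose also a smooth $\zeta\ge0$ that vanishes near the boundary and equals $r^p$ for $r\ge r_1$. Outside fixed neighbourhoods of the poles, (4.3) gives

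$$\alpha=d\theta+\alpha',\qquad\theta\text{ bounded},\qquad|\alpha'|\le C\big[\chi_0+\zeta(|\nabla y|+|y|)\big].\tag{5.2}$$

### 5.2 One mode for each bulge

We now prove Theorem 2, taking $\xi=y$ in (5.1). We may assume $m\ge1$, so that $y\not\equiv0$. For small $c>0$ the level set $y=c$ is compact and stays away from the poles. At a regular value it is a finite union of closed curves and of arcs that meet the boundary orthogonally.

**Choosing the levels**

Define

$$\Lambda(c)=\int_{y=c}\big[\chi_0+\zeta(|\nabla y|+c)\big]\,d\ell .$$

We show that its average over $\epsilon<c<2\epsilon$ is bounded independently of $\epsilon$.

The first term is bounded, since the level sets of a non-constant analytic function have uniformly bounded length in a compact set [18].

For the second term, put $Y=\min\{(y-\epsilon)_+,\epsilon\}$. The coarea formula gives

$$\int_\epsilon^{2\epsilon}dc\int_{y=c}\zeta|\nabla y|\,d\ell=\int\zeta\,\nabla Y\cdot\nabla y\,dA\le\epsilon\int|\operatorname{div}(\zeta\nabla y)|\,dA .$$

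The same formula bounds the integral of the third term by $2\epsilon\int\zeta|\nabla y|\,dA$. Both area integrals converge by the rapid decay of $y$.

The regular values in $(\epsilon,2\epsilon)$ form an open set of full measure, on which $\Lambda$ is continuous. So there is a constant $C_0$ such that the regular values with $\Lambda<C_0$ form an open set of measure at least $\epsilon/2$. Choose a smooth $\eta$ with compact support in this set, such that

$$0\le\eta\le4/\epsilon,\qquad\int\eta\,dc=1 .$$

By (5.2), $\beta$ and $1/\beta$ are bounded on every arc at these levels, uniformly in $\epsilon$.

**Choosing the arcs**

On a horizon $y=-p\,e_2(\ln\rho)$. So at each bulge $b_i$, the function $y$ changes sign from negative to positive in the direction $e_2$.

In a small half-disc around $b_i$, the zero set of the analytic function $y$ consists of finitely many branches leaving $b_i$. Each meets the bounding semicircle once and transversally. There is at least one branch, because $y$ changes sign. Consider the sector between the part of the horizon where $y>0$ and the nearest branch. Let $o_i$ be the point where this branch meets the semicircle. Hopf's boundary point lemma, applied to (4.4), gives $\nabla y(o_i)\ne0$.

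If the half-disc is small, then for small $c$ the equation $y=c$ has exactly two solutions on the boundary of the sector. One is on the horizon near $b_i$, and the other is on the semicircle near $o_i$. Let $\gamma_i(c)$ be the arc of $y=c$ that starts at the first point. It must leave the sector through the second. Hence there is a fixed small disc $D_i$ around $o_i$ in which $\nabla y\neq0$ and in which the set $y=c$ lies entirely on $\gamma_i(c)$.

The arcs $\gamma_1(c),\dots,\gamma_m(c)$ are distinct. Indeed, $y$ increases along $e_2$ at one end of any level arc and decreases at the other. Each $\gamma_i(c)$ starts at an end of the first kind.

**The estimates**

Let $\tau^{(i)}$ be (5.1) on the union of the arcs $\gamma_i(c)$, $c\in\operatorname{supp}\eta$, and zero elsewhere. By the coarea formula,

$$\mathcal S(\tau^{(i)})=\int c^2\eta(c)^2\,dc\int_{\gamma_i(c)}W\beta^2|\nabla y|\,d\ell\ \le\ C\epsilon .\tag{5.3}$$

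Choose $\chi_i\ge0$ supported in $D_i$, with $\chi_i(o_i)>0$. The matrix $B$ is then diagonal, and (4.12) gives

$$B_{ii}=-2(p+1)\int\eta(c)\,dc\int_{\gamma_i(c)}\chi_i\,\beta\,\frac{\psi_1}{w_1}\,|\nabla y|\,d\ell+O(\epsilon).\tag{5.4}$$

This is bounded away from zero, because $\psi_1>0$ by Theorem 1. Lemma 5 gives $I\ge m$, which proves Theorem 2. ∎

At a saddle, $y=e_2(\phi)$ changes sign in the opposite direction. The construction applies without change to any collection of saddles in place of bulges.

### 5.3 Mirror lines

A reflection reverses the sign of $y$, so $y=0$ on a mirror line. The line is a geodesic and an integral curve of $e_1$. It therefore runs from the boundary to infinity, and distinct mirror lines are disjoint. It does not end at a pole, since a reflection cannot exchange a horizon with an axis. Each reflection has two mirror lines.

Label the $j$ chosen lines $\ell_1,\dots,\ell_j$ in their order around the circle. For $i<j$, form a curve that follows $\ell_i$ out to $r=1/\epsilon$, crosses to $\ell_{i+1}$ with bounded length and curvature, and returns along $\ell_{i+1}$. In (5.1) take $\xi$ to be the signed distance from this curve. Take $\eta\geq0$ supported in $|\xi|<\epsilon$, with $\eta\le1/\epsilon$ and unit integral.

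By (5.2) and the decay of $y$, both $\beta$ and $1/\beta$ are uniformly bounded. Along the mirror lines, $|y|$ is at most $\epsilon$ times a rapidly decaying function, so their contribution to $\mathcal S$ is $O(\epsilon)$. The crossing contributes at most $C\epsilon^{-1}\sup r^py^2$, with the supremum taken near $r=1/\epsilon$. This also tends to zero.

Near all but a discrete set of points of $\ell_i$, the zero set of $y$ is $\ell_i$ itself. At such a point $\nabla y\ne0$, by Hopf's lemma. Choose a non-negative test function in a small disc around one such point. By (4.12), its pairing with the $i$-th band is bounded away from zero. It does not meet any band other than the $i$-th and the $(i-1)$-th.

To these $j-1$ forms add the $m'$ forms of Section 5.2. The discs $D_i$ of the latter can be taken disjoint from the chosen mirror lines, and so from the new bands. With the $m'$ forms listed first, $B$ is triangular. Its entries are bounded and its diagonal is bounded away from zero. Lemma 5 gives $I\ge j-1+m'$, which proves Theorem 3. ∎

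## 6 Stability and entropy

We now prove Corollary 4.

**Connected horizons**

Part (a) is Theorem 2 together with (2.5) for $k=1$.

**Copies**

The $n$-fold copy of a reflection symmetric solution has $2n$ mirror lines, so Theorem 3 gives $I\ge2n-1$. A copied string has $k=1$, and a copied localized black hole has $k=n$. Part (b) follows from (2.5).

**An even number of black holes**

A reflection fixes two points of the boundary circle. When $k$ is even, either both lie on horizons or both lie on axis arcs. In the first case all $k$ saddles lie off the two mirror lines. In the second case all bulges do, and there are at least $k$ of them. In both cases Theorem 3 gives $I\ge k+1$. Thus $I_0\ge1$, which is part (c).

**Larger entropy at the same mass**

Suppose that $m\ge2$ and that all $T_i$ equal $T$. Put $S=\sum S_i$. Since $I\ge2$, there is a vacuum perturbation $h$ with $\mathcal E(h)<0$ and $\delta M=0$. The first law gives $\delta S=0$.

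We also need a vacuum perturbation that changes the mass, and we use a deformation due to Schoen and Yau [19]. Let $\chi\ge0$ be a non-zero test function in the interior. Put $h_*=\chi\,\mathrm{Ric}+u_*g$, where $u_*$ is the decaying Neumann solution of

$$(d-1)\Delta_gu_*=\delta\mathcal R(\chi\,\mathrm{Ric}).$$

Then $h_*$ is a vacuum perturbation, and

$$16\pi G\,\delta M=\int\chi\,|\mathrm{Ric}|^2dv_g>0 .$$

The inequality is strict because $\mathrm{Ric}=\nabla_g^2N/N$ has the eigenvalue $F>0$ in the sphere directions.

For small $\lambda,\lambda'$, rescale $g+\lambda h+\lambda'h_*$ conformally to zero scalar curvature. We impose the Neumann condition at the horizons and require the factor to tend to $1$ at infinity. The factor depends smoothly on the parameters and differs from $1$ only at second order. By the implicit function theorem there is a choice $\lambda'=O(\lambda^2)$ that keeps $M$ exactly constant. Along this curve of vacuum data, (2.4) gives

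$$S(\lambda)=S(0)-\frac{\lambda^2}{2T}\,\mathcal E(h)+o(\lambda^2)>S(0)$$

for small $\lambda\neq0$. This proves part (d). ∎

## 7 Discussion and conclusions

**The number of modes**

The bounds for copies agree with the counts known in two limits. Where the $n$-fold non-uniform string branches off, the uniform string is unstable to the sine and cosine of each of the $n-1$ longer wavelengths. This gives $2n-2$ modes. For $n$ small black holes, the $n-1$ relative displacements along the circle are unstable. Corollary 4(b) shows that at least these numbers of modes persist along the whole of each branch.

The condition $m\ge2$ in Corollary 4(a) is not expected to be improvable. Small localized black holes are believed to be stable, and there is numerical evidence for stable non-uniform strings with one period [10].

**What remains open**

We have not proved that any solution is stable, and we have made no claim about existence. We have proved that the canonical energy is negative, but we have not constructed growing modes or estimated their growth rates. Solutions with bubbles, or without $SO(d-1)$ symmetry, are not covered.

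For disconnected horizons, Theorem 2 always gives $I\ge k$, but instability at fixed individual areas needs one more mode. We obtain that mode if some horizon has a second bulge, and in the symmetric cases of Corollary 4(b) and (c). The general case, which includes three unequal black holes, remains open.

**Conclusions**

Harmark and Obers asked which static black objects on a cylinder are selected by entropy. Within the symmetry class of their ansatz, and in every dimension, a solution in thermal equilibrium can be a local maximum of the entropy only if its horizon is connected and has at most one bulge. For connected horizons, dynamical stability imposes the same bound on the number of bulges. Any further branches of lumpy black holes, or of strings with several bulges, consist entirely of unstable solutions.

## Appendix A The minimum principle for $\rho^{p+1}F$

We use the notation

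$$a=\nabla\phi,\qquad b=\nabla\psi,\qquad c=a-pb,\qquad\sigma=\frac{(p-1)(1-|\nabla\rho|^2)}{\rho^2},\qquad\nu=\frac{\sigma-3F}{2}.$$

By Section 3.2, $\sigma>0$ off the axis. Let $H=\nabla^2\rho/\rho$, with trace-free part $H_0$. Equations (3.1) give

$$\operatorname{tr}H=\sigma-F,\qquad\mathcal K=\tfrac p2(\sigma-2F),$$
$$\nabla^2\phi=\mathcal Kq-pH-a\otimes a,\qquad\nabla^2\psi=H-b\otimes b .$$

Differentiating $u=\rho^{p+1}F$, we find

$$D\equiv\rho^{-p-1}\nabla u=H_0c+\nu a+\tfrac p2Fb .\tag{A.1}$$

Bochner's formula on the Ricci-flat space $X$ reads

$$\tfrac12\Delta_XF=\langle\nabla^2\phi,\nabla^2\psi\rangle+F|a|^2+pF|b|^2-\frac{(p-1)F}{\rho^2}.$$

The second and third terms come from the $t$ direction and the sphere directions. Substitution gives

$$\tfrac12\Delta_XF=-\nu|a|^2+\big(1+\tfrac p2\big)F\big(|b|^2-\sigma+F\big)+Q,$$
$$Q=-p|H_0|^2+pH_0(b,b)-H_0(a,a).$$

Including the factor $\rho^{p+1}$,

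$$\tfrac12\rho^{-p-1}\Delta_Xu-(p+1)\,b\cdot D=-\nu|a|^2-\tfrac p2F|b|^2-\nu F+\tfrac{p-1}2F^2+Q .\tag{A.2}$$

Assume $F\le0$ and $a\ne0$. Then $|c|^2=|a|^2-2pF+p^2|b|^2>0$. In two dimensions the trace-free tensor $H_0$ is determined by the vector $V=H_0c$, and

$$|c|^2Q=-2p|V|^2+2p(V\cdot b)(c\cdot b)-2(V\cdot a)(c\cdot a)+(V\cdot c)\big(|a|^2-p|b|^2\big).\tag{A.3}$$

**Interior minima**

At an interior minimum $D=0$, so $V=-\nu a-\frac p2Fb$. Insert this in (A.3). The terms in $|a|^4$, $|b|^4$ and $|b|^2$ cancel against the rest of (A.2). The right-hand side of (A.2) becomes $-\Pi/|c|^2$, where

$$\begin{aligned}\Pi={}&p(p-1)\big(\nu-\tfrac F2\big)|a|^2|b|^2+\big[2p\nu^2-(p-1)\nu F-(p-\tfrac12)F^2\big]|a|^2\\&+pF^2\big[2p\nu+(2p-1)F\big].\end{aligned}\tag{A.4}$$

Since $\nu>\frac32|F|$, every bracket is positive. Hence $\Pi>0$ and $\Delta_Xu<0$. Note that $F<0$ implies $a\neq0$, so both interior cases of Section 3.2 are covered.

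As a check, the uniform string has constant $u$, with $\sigma=2F$ and $|a|^2|b|^2=F^2$. For these values (A.4) vanishes identically, as it must.

**Minima on a horizon**

Suppose $u$ has a negative minimum at a horizon point, which cannot be a pole. Approach the point along the normal, at distance $\delta$. Then $|a|\simeq1/\delta$ and $D=O(\delta)$, while $b$, $F$ and $\nu$ stay bounded.

Inserting $V=D-\nu a-\frac p2Fb$ in (A.3), the right-hand side of (A.2) becomes

$$-\frac{\Pi}{|c|^2}-a\cdot D+O(\delta).$$

The ratio $\Pi/|c|^2$ tends to the coefficient of $|a|^2$ in (A.4), which is positive. The term $a\cdot D$ tends to $\rho^{-p-1}\partial_\delta^2u$, which is non-negative at a minimum. So $\Delta_Xu<0$ here as well.

## Appendix B The linearized constraint

**The source**

We start from $\delta\mathcal R(h)=\operatorname{div}_g\operatorname{div}_gh-\Delta_g\operatorname{tr}h-\langle\mathrm{Ric},h\rangle$. Put

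$$\mu=\operatorname{div}_ge_2=\alpha_2+p\psi_2=-(p+1)\frac{\psi_1}{w_1}\,y,$$

where we used (4.2). For $h=h_\tau$,

$$\tfrac12\delta\mathcal R=\operatorname{div}_g\big(\mu\tau+\nabla_{e_2}\tau-d(\tau_2)\big)-\mathrm{Ric}(e_2,\tau).$$

For a sliding form,

$$\nabla_{e_2}\tau-d(\tau_2)=\iota_{e_2}d\tau+\tau_1*\alpha=\alpha_1*\tau .$$

On $\Sigma$ we have $\mathrm{Ric}=\mathcal Kq-pH$, with

$$\mathcal K=-e_1\alpha_1-\alpha_1^2-e_2\alpha_2-\alpha_2^2,$$
$$H_{22}=e_2\psi_2+\psi_2^2+\alpha_1\psi_1,\qquad H_{12}=e_1\psi_2+\psi_1\psi_2-\alpha_2\psi_1 .$$

Using (4.9) once more to evaluate $\operatorname{div}_g(\alpha_1*\tau)$, we get

$$\begin{aligned}\tfrac12\delta\mathcal R={}&\operatorname{div}_g(\mu\tau)+\tau_2\big[e_2\mu+\alpha_2^2+p\psi_2^2\big]\\&+\tau_1\big[e_2\alpha_1+\alpha_1\mu+p(e_1\psi_2+\psi_1\psi_2-\alpha_2\psi_1)\big].\end{aligned}$$

Now $d\alpha=(e_1\alpha_2-e_2\alpha_1)\,dA$. The quantities $d\alpha$, $\alpha_2$, $\psi_2$ and $\mu$ are all smooth multiples of $y$ in the interior. Therefore

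$$\delta\mathcal R(h_\tau)=2\operatorname{div}_g(\mu\tau)+2\,\tau\cdot\nabla\mu+O(|y||\tau|).$$

Integrating against $\chi$, and moving the derivative off the first term, gives (4.12).

**Solving for $\omega$**

The source in (4.11) is smooth and has compact support. Double $\Sigma$ across the horizons, and solve the Dirichlet problem on an exhaustion by symmetric domains that avoid the axis. This is possible because $P>0$.

Theorem 1 gives $\rho\Delta\rho=\rho^2(\sigma-F)\le(p-1)(1-|\nabla\rho|^2)$. It follows that

$$(-\Delta+P)\rho^{3/2}\ge\tfrac12\rho^{-1/2}.$$

For large $r$, condition (iii) shows that $r^{1-p}-r^{1/2-p}$ is a positive supersolution. These two barriers give a limiting solution $\omega$. It is smooth off the axis and even across the horizons, and

$$|\omega|\le C\min\{\rho^{3/2},r^{1-p}\}.$$

Scaled elliptic estimates give $\nabla\omega=O(\rho^{1/2})$ near the axis and $\nabla^j\omega=O(r^{1-p-j})$ at infinity. We make this construction for each $\tau^{(i)}$ and extend linearly.

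**Smoothing at the axis**

Let $\omega_n=\vartheta(n\rho)\,\omega$, where $\vartheta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $h_n=h_\tau+2\omega_nq$ is a smooth perturbation, and (4.10) applies to it. The norms $\|h_n\|$ are bounded. By dominated convergence, $\mathcal E(h_n)$ tends to the value that (4.10) assigns to $\omega$.

The error $\delta\mathcal R(h_n)$ is supported in $\rho\le2/n$, where it is $O(\rho^{-1/2})$ uniformly in $n$. It therefore tends to zero in $L^2(dv_g)$. Let $u_n$ be the decaying Neumann solution of

$$(d-1)\Delta_gu_n=\delta\mathcal R(h_n).$$

There are at least three non-compact directions, so Hardy's inequality holds and gives $\|u_ng\|\to0$. The tensors $h_n+u_ng$ are smooth vacuum perturbations, linear in $\tau$. By continuity of $\mathcal E$ in the norm (2.3), their energies have the same limit as $\mathcal E(h_n)$. This is the statement used in Lemma 5.
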